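\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ew}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\kbf}{\mathbf{k}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\nul}{\mathbf{0}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Causal solutions of the first order spatial autoregressive equation: a short proof}
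\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drapatz characterized the first order autoregressive equations on $\Z^2$ with i.i.d.\ noise that have a strictly stationary causal solution. His proof uses a three series theorem for multiple series and uniform asymptotics of Jacobi polynomials. We give a short, self-contained proof, in which these tools are replaced by an inequality for characteristic functions and by Lagrange interpolation. The proof allows complex coefficients and gives uniqueness without a symmetry assumption.
\end{abstract}
{\bfseries Keywords:} causal solution, Lagrange interpolation, logarithmic moments, spatial autoregression.

\section{Introduction}

Let $(Z_\tbf)_{\tbf\in\Z^d}$ be an i.i.d.\ complex-valued random field, and let $\Phi$ and $\Theta$ be complex polynomials in $d$ variables with constant term $1$. The associated \emph{spatial ARMA equation} is
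\begin{equation}\label{arma}
\Phi(\Bbf)Y_\tbf=\Theta(\Bbf)Z_\tbf,\qquad \tbf\in\Z^d,
\end{equation}
where the shifts act by $\Bbf^\kbf Y_\tbf=Y_{\tbf-\kbf}$. A \emph{causal solution} is a strictly stationary field $(Y_\tbf)_{\tbf\in\Z^d}$ satisfying \eqref{arma} such that each $Y_\tbf$ is measurable with respect to $\sigma(Z_{\tbf-\kbf}:\kbf\in\N_0^d)$. Neither moments nor a linear representation are assumed.

For $d=1$, the existence of strictly stationary solutions was settled by Brockwell and Lindner \cite{BL}. Drapatz \cite{D} studied the case $d\ge2$ and obtained a complete criterion for the first order model
\[
\Phi(z_1,z_2)=1-\phi_1z_1-\phi_2z_2-\phi_3z_1z_2,\qquad \Theta\equiv1,
\]
with real coefficients, not all zero \cite[Theorem 4.4]{D}. For nondeterministic noise, a causal solution exists exactly when $\Phi$ has no zero on the closed unit bidisc and $\ew\log_+^m\abs{Z_\nul}<\infty$. Here $m=1$ if only one $\phi_i$ is nonzero, and $m=2$ otherwise. We give a new proof of this theorem; the only earlier one we know of is that in \cite{D}.

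The hard direction is necessity, and it has three parts.

First, the existence of a solution has to be turned into a condition on the Taylor coefficients of $1/\Phi$. In \cite{D} this is done by representing a symmetrized solution as a conditionally convergent multiple series, using a technique of Vollenbr\"oker \cite{V} and the three series theorem of Klesov \cite{K}. We read the condition off the characteristic function of $Y_\nul$, so that no series has to be summed.

Second, zeros of $\Phi$ have to be excluded. In \cite{D} the interior, the torus and the rest of the boundary are treated separately, with the help of irreducible factors and continuity of roots. We treat all points of the closed bidisc at once by the Cauchy--Schwarz inequality.

Third, and this is the main difficulty, many Taylor coefficients have to be bounded from below although they may oscillate. In \cite{D} they are expressed through Jacobi polynomials, following Hetyei \cite{H}, and estimated by the uniform Bessel function expansion of Wong and Zhao \cite{WZ}. We use only that the $k$th row of coefficients is a geometric sequence times a polynomial of degree at most $k$, and that such a polynomial cannot be small at $k+1$ integers.

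The individual tools are classical. The estimate for characteristic functions is a standard one for sums of independent variables, and the growth bound in Lemma \ref{zeros} is the usual one for Hardy spaces. The interpolation inequality in Lemma \ref{rows} can be found in P\'olya and Szeg\H{o} \cite[Part VI]{PS}. A related idea appears in Buhovsky, Logunov, Malinnikova and Sodin \cite[Section 3]{BLMS}, who combine the polynomial structure of certain discrete harmonic functions along lines with a discrete Remez inequality. The sufficiency argument, the iteration of \eqref{arma} and the use of the zero-one law follow \cite{D}. Everything needed for the criterion is proved below.

Section 2 constructs a solution. Section 3 derives the consequences of causality, and recovers along the way the necessary conditions of \cite[Theorem 3.7]{D} for general ARMA equations. Section 4 contains the lower bound for the coefficients and the criterion, Theorem \ref{main}.

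We write $\D$ for the open unit disc, $\log_+x=\log\max(1,x)$, and $\abs\kbf=k_1+\dots+k_d$ and $\zbf^\kbf=z_1^{k_1}\cdots z_d^{k_d}$ for $\kbf\in\N_0^d$. Sums over $\kbf$ range over $\N_0^d$. The coefficients $\psi_\kbf$ are defined by the expansion near the origin
\[
\frac{\Theta(\zbf)}{\Phi(\zbf)}=\sum_{\kbf}\psi_\kbf\zbf^\kbf .
\]
Identities between random variables hold almost surely. A random variable $X$ is \emph{symmetric} if $X$ and $-X$ have the same law, and the noise is \emph{nondeterministic} if $Z_\nul$ is not almost surely constant.

\section{Linear solutions}

For every random variable $X$, every $m\in\N$ and every $\gamma>1$,
\begin{equation}\label{logmom}
\sum_{j=0}^\infty(j+1)^{m-1}\,\PP(\abs X\ge\gamma^j)<\infty
\quad\Longleftrightarrow\quad \ew\log_+^m\abs X<\infty .
\end{equation}
Indeed, the series is the expectation of $\sum_{0\le j\le x}(j+1)^{m-1}$ at $x=\log\abs X/\log\gamma$, and this sum is of order $x^m$ as $x\to\infty$.

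\begin{prop}\label{suff}
Let $\Phi$ have no zero on $\overline\D^d$. Let $m\in\N$ be such that, for each $j$, at most $(j+1)^{m-1}$ of the $\psi_\kbf$ with $\abs\kbf=j$ are nonzero; this always holds for $m=d$. If $\ew\log_+^m\abs{Z_\nul}<\infty$, then
\[
Y_\tbf=\sum_\kbf\psi_\kbf Z_{\tbf-\kbf},\qquad\tbf\in\Z^d,
\]
converges absolutely almost surely and is a causal solution of \eqref{arma}.
\end{prop}

\begin{proof}
Since $\Theta/\Phi$ is holomorphic near $\overline\D^d$, Cauchy's estimates give $\abs{\psi_\kbf}\le M\gamma^{-2\abs\kbf}$ for some $M>0$ and $\gamma>1$. By \eqref{logmom} and the Borel--Cantelli lemma, almost surely $\abs{Z_{\tbf-\kbf}}<\gamma^{\abs\kbf}$ for all but finitely many $\kbf$ with $\psi_\kbf\ne0$. This gives absolute convergence. The sum is a fixed measurable function of $(Z_{\tbf-\kbf})_{\kbf\in\N_0^d}$, so it is strictly stationary and has the required measurability. Rearranging the series for $\Phi(\Bbf)Y_\tbf$ gives \eqref{arma}.
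\end{proof}

\section{Causal solutions}

Put $\G_{\tbf,N}=\sigma(Z_{\tbf-\kbf}:\kbf\in\N_0^d,\ \abs\kbf\ge N)$. Causality is used only through the next lemma.

\begin{lemma}\label{split}
If $(Y_\tbf)$ is a causal solution of \eqref{arma}, then for all $\tbf\in\Z^d$ and $N\in\N$
\[
Y_\tbf=\sum_{\abs\kbf<N}\psi_\kbf Z_{\tbf-\kbf}+R_{\tbf,N},
\]
where $R_{\tbf,N}$ is $\G_{\tbf,N}$-measurable.
\end{lemma}

\begin{proof}
Let $A$ be the Taylor polynomial of $1/\Phi$ consisting of the terms of degree less than $N$. Applying $A(\Bbf)$ to \eqref{arma} gives
\[
Y_\tbf=(A\Theta)(\Bbf)Z_\tbf+(1-A\Phi)(\Bbf)Y_\tbf .
\]
The polynomials $A\Theta-\sum_{\abs\kbf<N}\psi_\kbf\zbf^\kbf$ and $1-A\Phi$ contain only monomials $\zbf^\kbf$ with $\abs\kbf\ge N$. For these $\kbf$, both $Z_{\tbf-\kbf}$ and $Y_{\tbf-\kbf}$ are $\G_{\tbf,N}$-measurable.
\end{proof}

From now on $W=Z_\nul-Z'_\nul$, where $Z_\nul'$ is an independent copy of $Z_\nul$.

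\begin{lemma}\label{char}
If the noise is nondeterministic and \eqref{arma} has a causal solution, then
\begin{equation}\label{key}
\sum_\kbf\ew\min(1,\abs{\psi_\kbf W}^2)<\infty
\qquad\text{and}\qquad \sum_\kbf\abs{\psi_\kbf}^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\C$ let $f(u)=\abs{\ew e^{i\re(uY_\nul)}}^2$ and $g(u)=\abs{\ew e^{i\re(uZ_\nul)}}^2=\ew\cos\re(uW)$. The summands in Lemma \ref{split}, including the remainder, are independent. Hence, for every $N$,
\[
f(u)\le\prod_{\abs\kbf<N}g(\psi_\kbf u)\le\exp\Big(-\sum_{\abs\kbf<N}\big(1-g(\psi_\kbf u)\big)\Big).
\]
Choose $\delta>0$ such that $f(u)\ge e^{-1}$ for $\abs u\le\delta$. Then
\[
\sum_\kbf\ew\big[1-\cos\re(u\psi_\kbf W)\big]\le1,\qquad\abs u\le\delta .
\]
Average this inequality over each of the segments $[0,\delta]$ and $[0,i\delta]$. There is $c>0$ such that
\[
\frac1\delta\int_0^\delta(1-\cos sx)\,ds=1-\frac{\sin\delta x}{\delta x}\ge c\min(1,x^2),\qquad x\in\R\setminus\{0\},
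\]
and $\min(1,\abs w^2)\le\min(1,(\re w)^2)+\min(1,(\im w)^2)$. So the first series in \eqref{key} is at most $2/c$.

As the noise is nondeterministic, $q=\PP(\abs W\ge\epsilon)>0$ for some $\epsilon>0$. The first series dominates $q\sum_\kbf\min(1,\epsilon^2\abs{\psi_\kbf}^2)$, so the second one converges too.
\end{proof}

\begin{lemma}\label{zeros}
Let $d=2$ and $\Theta\equiv1$. If $\sum_\kbf\abs{\psi_\kbf}^2<\infty$, then $\Phi$ has no zero on $\overline\D^2$.
\end{lemma}

\begin{proof}
The series $F(\zbf)=\sum_\kbf\psi_\kbf\zbf^\kbf$ converges on $\D^2$, and $\Phi F=1$ there. Fix $\wbf\in\overline\D^2$. For $0<r<1$ we have $\sum_\kbf r^{2\abs\kbf}=(1-r^2)^{-2}$, so the Cauchy--Schwarz inequality gives
\[
\abs{F(r\wbf)}\le\sum_{\abs\kbf<N}\abs{\psi_\kbf}+\frac1{1-r^2}\Big(\sum_{\abs\kbf\ge N}\abs{\psi_\kbf}^2\Big)^{1/2}.
\]
Since $N$ is arbitrary, $(1-r)F(r\wbf)\to0$ as $r\uparrow1$. If $\Phi(\wbf)=0$, then $\Phi(r\wbf)=O(1-r)$, and we get the contradiction $1=\Phi(r\wbf)F(r\wbf)\to0$.
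\end{proof}

\begin{lemma}\label{unique}
If $\Phi(1,\dots,1)\ne0$, then \eqref{arma} has at most one causal solution.
\end{lemma}

\begin{proof}
Let $(X_\tbf)$ and $(Y_\tbf)$ be causal solutions. By Lemma \ref{split}, $Y_\tbf-X_\tbf$ agrees almost surely with a $\G_{\tbf,N}$-measurable variable for every $N$. By Kolmogorov's zero-one law it is a constant $u_\tbf$. By stationarity, $X_\nul+u_\tbf$ and $X_\nul+u_\nul$ both have the law of $Y_\nul$. No probability law is invariant under a nonzero translation, so $u_\tbf=u_\nul$. Subtracting the two equations gives $\Phi(1,\dots,1)u_\nul=0$.
\end{proof}

The same lemmas yield \cite[Theorem 3.7]{D}, which we record although Section 4 does not use it. The Hardy space $H^2$ consists of the power series on $\D^d$ with square summable coefficients. A multiple series converges \emph{in the rectangular sense} if its partial sums over the boxes $\prod_i\{0,\dots,N_i\}$ converge as $\min_iN_i\to\infty$. For this corollary only, we quote a result of Klesov \cite[Corollaries 3 and 4]{K}: if $(\xi_\kbf)_{\kbf\in\N_0^d}$ are independent symmetric real random variables with $\sum_\kbf\ew\min(1,\xi_\kbf^2)<\infty$, then $\sum_\kbf\xi_\kbf$ converges almost surely in the rectangular sense.

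\begin{corollary}
Let the noise be nondeterministic and let $Y=(Y_\tbf)$ be a causal solution of \eqref{arma}. Put $(\tilde Y,\tilde Z)=(Y,Z)$ if $Y_\nul$ and $Z_\nul$ are symmetric, and $(\tilde Y,\tilde Z)=(Y-Y',Z-Z')$ otherwise, where $(Y',Z')$ is an independent copy of $(Y,Z)$. Then $\Theta/\Phi\in H^2$, the pair $(\tilde Y,\tilde Z)$ satisfies \eqref{arma}, and
\[
\tilde Y_\tbf=\sum_\kbf\psi_\kbf\tilde Z_{\tbf-\kbf}
\]
almost surely in the rectangular sense. In particular, for symmetric noise there is at most one symmetric causal solution.
\end{corollary}

\begin{proof}
The first assertion is part of \eqref{key}, and the second follows by linearity. If $Z_\nul$ is symmetric, then $\PP(\abs{Z_\nul}>x)\le2\PP(\abs W>x)$, because $\abs{Z_\nul}\le\max(\abs{Z_\nul-Z_\nul'},\abs{Z_\nul+Z_\nul'})$. So in both cases \eqref{key} holds with $\tilde Z_\nul$ in place of $W$. By Klesov's result, applied to real and imaginary parts, the series converges to a symmetric variable $X_\tbf$. By Lemma \ref{split}, for every $N$ the difference $\tilde Y_\tbf-X_\tbf$ is almost surely a function of the pairs $(Z_{\tbf-\kbf},Z'_{\tbf-\kbf})$ with $\abs\kbf\ge N$. Hence it is constant. The constant is $0$ because $\tilde Y_\tbf$ and $X_\tbf$ are both symmetric.
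\end{proof}

\section{The first order autoregressive model}

We now take $d=2$, $\Theta\equiv1$ and $\Phi(z_1,z_2)=1-\phi_1z_1-\phi_2z_2-\phi_3z_1z_2$ with $\phi_1,\phi_2,\phi_3\in\C$. Equation \eqref{arma} becomes
\begin{equation}\label{model}
Y_{t_1,t_2}-\phi_1Y_{t_1-1,t_2}-\phi_2Y_{t_1,t_2-1}-\phi_3Y_{t_1-1,t_2-1}=Z_{t_1,t_2},\qquad(t_1,t_2)\in\Z^2 .
\end{equation}
Near the origin,
\[
\frac1{\Phi(z_1,z_2)}=\sum_{k=0}^\infty\frac{(\phi_2+\phi_3z_1)^k}{(1-\phi_1z_1)^{k+1}}\,z_2^k .
\]
Expanding in $z_1$ gives the formula of Fray and Roselle \cite{FR},
\begin{equation}\label{coeff}
\psi_{n,k}=\sum_{j=0}^{\min(n,k)}\binom kj\binom{n+k-j}{k}\phi_1^{n-j}\phi_2^{k-j}\phi_3^{j},\qquad n,k\in\N_0,
\end{equation}
with the convention $0^0=1$. The next lemma takes the place of the asymptotic analysis in \cite[Lemma 4.3]{D}.

\begin{lemma}\label{rows}
Let $\phi_1\ne0$ and $(\phi_2,\phi_3)\ne(0,0)$. Then there is $\rho>0$ such that, for every $k\in\N_0$,
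\[
\abs{\psi_{n,k}}\ge\abs{\phi_1}^n\rho^k\qquad\text{for all but at most $k$ values of $n\in\N_0$.}
\]
\end{lemma}

\begin{proof}
Put $\lambda=\phi_2+\phi_3/\phi_1$. If $\lambda=0$, then $\phi_2\ne0$ and $\Phi=(1-\phi_1z_1)(1-\phi_2z_2)$. Thus $\psi_{n,k}=\phi_1^n\phi_2^k$, and $\rho=\abs{\phi_2}$ will do.

Let $\lambda\ne0$, fix $k$, and consider the polynomial
\[
p(x)=\sum_{j=0}^k\binom kj\phi_2^{k-j}\Big(\frac{\phi_3}{\phi_1}\Big)^j\binom{x+k-j}{k}.
\]
It has degree $k$ and leading coefficient $\lambda^k/k!$. At $x=n\in\N_0$ the terms with $j>n$ vanish, so $\psi_{n,k}=\phi_1^np(n)$ by \eqref{coeff}. Let $n_0<\dots<n_k$ be any $k+1$ integers. Comparing leading coefficients in Lagrange's interpolation formula and using $\abs{n_i-n_l}\ge\abs{i-l}$, we obtain
\[
\frac{\abs\lambda^k}{k!}=\bigg|\sum_{i=0}^k\frac{p(n_i)}{\prod_{l\ne i}(n_i-n_l)}\bigg|
\le\sum_{i=0}^k\frac{\abs{p(n_i)}}{i!\,(k-i)!}\le\frac{2^k}{k!}\max_i\abs{p(n_i)} .
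\]
So $\abs{p(n)}<(\abs\lambda/2)^k$ holds for at most $k$ integers $n$, and $\rho=\abs\lambda/2$ will do.
\end{proof}

\begin{theorem}[{Drapatz \cite[Theorem 4.4]{D}}]\label{main}
Let the noise be nondeterministic and let $(\phi_1,\phi_2,\phi_3)\ne(0,0,0)$. Put $m=2$ if at least two of the $\phi_i$ are nonzero, and $m=1$ otherwise. Then \eqref{model} has a causal solution if and only if
\begin{enumerate}
\item[(i)] $\Phi$ has no zero on $\overline\D^2$, and
\item[(ii)] $\ew\log_+^m\abs{Z_\nul}<\infty$.
\end{enumerate}
In that case the causal solution is unique. It is the almost surely absolutely convergent series $Y_\tbf=\sum_{\kbf\in\N_0^2}\psi_\kbf Z_{\tbf-\kbf}$ with coefficients \eqref{coeff}, and it is symmetric if $Z_\nul$ is.
\end{theorem}

\begin{proof}
If $m=1$, then $\Phi=1-\phi\,\zbf^\vbf$ with $\phi\ne0$ and $\vbf\in\{(1,0),(0,1),(1,1)\}$, and the only nonzero coefficients are $\psi_{j\vbf}=\phi^j$, $j\in\N_0$. So for either value of $m$, conditions (i) and (ii) allow us to apply Proposition \ref{suff}, and the series is a causal solution. It is the only one by Lemma \ref{unique}. If $Z_\nul$ is symmetric, then the fields $(Z_\tbf)$ and $(-Z_\tbf)$ have the same law, and hence so do $(Y_\tbf)$ and $(-Y_\tbf)$.

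Conversely, suppose that a causal solution exists. Lemmas \ref{char} and \ref{zeros} give (i), and \eqref{key} also gives
\begin{equation}\label{tails}
\sum_{n,k\ge0}\PP(\abs{\psi_{n,k}W}\ge1)<\infty .
\end{equation}
If $m=1$, then $\abs\phi<1$ by (i), and \eqref{tails} reads $\sum_j\PP(\abs W\ge\abs\phi^{-j})<\infty$.

If $m=2$, we may assume, after interchanging the coordinates if necessary, that $\phi_1\ne0$ and $(\phi_2,\phi_3)\ne(0,0)$. Take $\rho$ from Lemma \ref{rows} and choose $\gamma>1$ with $\gamma^{-1}\le\rho\min(1,\abs{\phi_1})^2$. For each $k$, at least $k+1$ of the indices $n=0,\dots,2k$ satisfy $\abs{\psi_{n,k}}\ge\abs{\phi_1}^n\rho^k\ge\gamma^{-k}$. Hence \eqref{tails} implies
\[
\sum_{k=0}^\infty(k+1)\,\PP(\abs W\ge\gamma^k)<\infty .
\]

In both cases $\ew\log_+^m\abs W<\infty$ by \eqref{logmom}. By Fubini's theorem, $\ew\log_+^m\abs{Z_\nul-z}<\infty$ for some $z\in\C$. Since $\log_+\abs{Z_\nul}\le\log_+\abs{Z_\nul-z}+\log(1+\abs z)$, condition (ii) follows.
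\end{proof}

The hypothesis that the noise is nondeterministic is not repeated in the statement of \cite[Theorem 4.4]{D}, but it is used in the proof there, through \cite[Corollary 3.11]{D}. It is needed for the necessity of (i), since for $Z_\tbf\equiv0$ the zero field is a causal solution whatever $\Phi$ is. Our proofs of sufficiency and uniqueness do not use it.

\end{document}
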